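# OPTIMAL RANDOM DESIGNS FOR SPECTRAL CRITERIA AT FIXED SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

The information carried by $n$ independent random vectors is often measured by the log-determinant, the entropy or a power trace of their Gram matrix. We ask which sampling distribution is best when $n$ and the dimension are both fixed. We show that the expectation of a criterion $\operatorname{tr}f$ is concave in the sampling distribution, in all dimensions, if and only if $-f'$ is operator monotone. Consequently the uniform distribution on the sphere is the unique optimum, up to signs, for the sum capacity of random spreading, for the von Neumann entropy and for the nuclear norm, at every sample size $n\ge2$. It is also a $D$-optimal random design. For general design regions we obtain a finite sample equivalence theorem. Mean squared error behaves differently: making an isotropic design spherically symmetric can strictly increase the minimax risk of linear regression.

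**1. Introduction and summary.** In many problems one chooses the distribution of a sample, but not the sample itself. Examples are the covariates of a randomized regression experiment, the signatures of users who share a channel without coordination, and the features that an encoder assigns to a random batch of data. If $x_1,\ldots,x_n$ are drawn independently from a law $\mu$ in dimension $d$, performance is typically a function of the eigenvalues of

$$G=\sum_{i=1}^n x_ix_i^*.$$

For instance, $\log\det(I+G/s)$ is proportional to the sum capacity of a code division multiple access (CDMA) channel with noise level $s$, and to the information gained in a Bayesian linear model. For unit vectors, the von Neumann entropy of $G/n$ is the logarithm of the Vendi score of Friedman and Dieng [7].

Three questions arise for the expectation of such a criterion.

1. *Concavity*: Is it concave in $\mu$? It is a polynomial of degree $n$ in $\mu$, so concavity of the criterion in $G$ does not give the answer.

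2. *Symmetrization*: Does it help to rotate each vector independently and uniformly, keeping its length?

3. *Optimality*: Which law is best under a constraint on the length, and is it unique?

Much is known when the sampling fluctuations are removed. Classical design theory, as in Kiefer and Wolfowitz [11] and Kiefer [10], replaces $G$ by its mean. Only the second moment of $\mu$ then matters, and all isotropic laws of the same power are tied. Rupf and Massey [14] found the best deterministic CDMA signatures. Grant and Alexander [8] and Verdú and Shamai [15] analyzed random signatures as $n$ and $d$ grow together. In that limit binary, Gaussian and spherical signatures have the same spectral efficiency.

At fixed $n$ and $d$, earlier results concern special criteria. Expected squared volumes, which again depend only on moments of order at most two, were treated by Pronzato, Wynn and Zhigljavsky [13]. For two unit vectors, concavity for the entropy and for power traces follows from the Hilbert space embeddings of Briët and Harremoës [4]. Concavity of the expected *rank* was proved for all matroids by Dughmi, Roughgarden and Yan [6] under Poisson sampling, and by Dughmi [5] for a fixed number of draws. Mourtada [12] expressed the exact minimax risk of linear regression through $\mathrm E\,G^{-1}$, and showed that Gaussian covariates are nearly the most favorable. To our knowledge, the exact optimum for the log-determinant or the entropy at general $n$ and $d$ had not been determined.

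Section 2 answers the first two questions for all smooth trace criteria. Required in all dimensions, the two properties are equivalent, and they hold exactly when $-f'$ is operator monotone (Theorem 1). Section 3 answers the third question for these criteria (Theorem 2). Section 4 shows that symmetrization can fail for mean squared error (Theorem 3). We do not determine the best design for that criterion. All proofs are collected in Section 5.

1.1. *General setting.* Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $x_1,\ldots,x_n$ be independent with law $\mu$ on $\mathbb F^d$. Throughout, $n\ge2$. A *criterion* is a continuous function $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ that is twice continuously differentiable on $(0,\infty)$. Put

$$\Phi_f(\mu)=\mathrm E\operatorname{tr}f(G),\qquad L_s(\mu)=\mathrm E\log\det(I+G/s),\quad s>0.$$

The $n\times n$ Gram matrix $(x_i^*x_j)$ has the same nonzero eigenvalues as $G$, so it may be used in place of $G$.

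Two laws are called *equivalent* if they give $xx^*$ the same distribution. No criterion can separate equivalent laws. Let $\sigma$ be the uniform law on the unit sphere. The *symmetrization* $\bar\mu$ of $\mu$ is the law of $|x|\theta$, where $x\sim\mu$ and $\theta\sim\sigma$ are independent. The Frobenius norm is written $\|\cdot\|$.

**2. Concavity in the sampling distribution.** We begin with the log-determinant, whose second derivative in $\mu$ is minus a sum of squares. For a positive definite matrix $A$, define

$$(2.1)\qquad T_A(x)=\frac{A^{-1/2}xx^*A^{-1/2}}{1+x^*A^{-1}x}.$$

For a finite signed measure $\nu$, put

$$(2.2)\qquad Q_A(\nu)=\sum_{k=1}^\infty\frac1k\Big\|\int T_A(x)^{\otimes k}\,\nu(dx)\Big\|^2.$$

PROPOSITION 1. *Let $\mu_0,\mu_1$ have finite second moments. Put $\nu=\mu_1-\mu_0$ and $\mu_u=\mu_0+u\nu$ for $0\le u\le1$. Then*

$$(2.3)\qquad \frac{d^2}{du^2}L_s(\mu_u)=-n(n-1)\,\mathrm E\,Q_A(\nu),\qquad A=sI+\sum_{i=3}^nx_ix_i^*,$$

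*where $x_3,\ldots,x_n$ are independent with law $\mu_u$. The right side is strictly negative unless $\mu_0$ and $\mu_1$ are equivalent.*

A function $g$ on $(0,\infty)$ is *operator monotone* if $0\prec A\preceq B$ implies $g(A)\preceq g(B)$ for matrices of every size. Let $\mathcal F$ be the class of criteria for which $-f'$ is operator monotone. The same condition appears in the work of Audenaert, Hiai and Petz [1] on strong subadditivity. By the standard examples in Bhatia [2], Chapter V, the class $\mathcal F$ contains:

(a) Capacity: $f(t)=\log(1+t/s)$.

(b) Entropy: $f(t)=-t\log t$.

(c) Small powers: $f(t)=t^p$, $0<p<1$. For $p=1/2$ this gives the nuclear norm of the data matrix.

(d) Moderate powers: $f(t)=-t^p$, $1<p\le2$.

It does not contain the following concave criteria:

(e) Large powers: $f(t)=-t^p$, $p>2$.

(f) Reduction in posterior variance: $f(t)=t/(s+t)$.

THEOREM 1. *Fix $\mathbb F$ and $n\ge2$. For a criterion $f$, the following are equivalent:*

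(1) *$f\in\mathcal F$.*

(2) *For every $d$, $\Phi_f$ is concave on the laws with bounded support in $\mathbb F^d$.*

(3) *For every $d$ and every law $\mu$ with bounded support in $\mathbb F^d$, $\Phi_f(\mu)\le\Phi_f(\bar\mu)$.*

REMARK. Necessity is a high-dimensional effect. Two random directions are nearly orthogonal when $d$ is large, so their Gram matrix is nearly diagonal. The leading interaction between them is a divided difference of $f'$, and divided differences are what Loewner's theorem tests.

**3. Optimal random designs.** We first treat the rotation invariant constraints, where the optimum is explicit, and then arbitrary design regions.

3.1. *Main theorem.* The only polynomials in $\mathcal F$ have degree at most two. On the unit sphere they depend on $\mu$ through its second moment alone. Every other member of $\mathcal F$ breaks all the ties among isotropic laws.

THEOREM 2 (Main theorem). *Let $n\ge2$ and $d\ge1$, and let $f\in\mathcal F$ not be a polynomial.*

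(1) *If $\mu$ has a finite fourth moment, then $\Phi_f(\mu)\le\Phi_f(\bar\mu)$, with equality only if $\mu$ is equivalent to $\bar\mu$. In particular, $\sigma$ is the unique maximizer of $\Phi_f$ among laws on the unit sphere, up to equivalence.*

(2) *If $f$ is also nondecreasing, then $\sigma$ is the unique maximizer of $\Phi_f$ among all laws with $\mathrm E|x|^2\le1$, up to equivalence.*

(3) *If $n\ge d$, then $\sigma$ maximizes $\mathrm E\log\det G$ among all laws with $\mathrm E|x|^2\le1$. If $n\ge d+2$, the maximizer is unique up to equivalence.*

EXAMPLE 3.1 (Random spreading). Let $n\ge2$ users independently draw signatures of length $d\ge2$ from a common law, under an average power constraint. By part (2), spherical signatures maximize the expected sum capacity at every noise level. Binary, sparse and Gaussian signatures are all strictly worse.

EXAMPLE 3.2 (Diversity of a batch). Among laws on the unit sphere, only those equivalent to $\sigma$ maximize the expected entropy of $G/n$. The same is true of the expected nuclear norm of the data matrix. The population versions of these objectives are maximized by every isotropic law, including the uniform law on an orthonormal basis.

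EXAMPLE 3.3 (The range of powers). By part (1), $\sigma$ minimizes $\mathrm E\operatorname{tr}G^p$ on the sphere for $1<p<2$. This fails for $2<p<3$. Take two unit vectors in $\mathbb R^2$ with inner product $c$. Then

$$\operatorname{tr}G^p=2\sum_{k\ge0}\binom p{2k}c^{2k},$$

and the coefficients with $k\ge2$ are negative. The uniform law on $\{e_1,e_2\}$ has $\mathrm Ec^{2k}=1/2$ for all $k\ge1$. Under $\sigma$ we have $\mathrm Ec^2=1/2$ and $\mathrm Ec^{2k}<1/2$ for $k\ge2$. Hence the two-point law gives the smaller value.

3.2. *Corollaries.* The first corollary is a finite sample counterpart of the equivalence theorem of Kiefer and Wolfowitz [11]. Define

$$\psi_\mu(x)=\mathrm E\operatorname{tr}f\Big(xx^*+\sum_{i=2}^nx_ix_i^*\Big),\qquad x_2,\ldots,x_n\sim\mu.$$

COROLLARY 1. *Let $\mathcal X\subset\mathbb F^d$ be compact and let $f\in\mathcal F$ not be a polynomial. Then $\Phi_f$ has a maximizer $\mu^*$ among laws on $\mathcal X$, unique up to equivalence. For every law $\mu$ on $\mathcal X$,*

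$$\Phi_f(\mu^*)-\Phi_f(\mu)\le n\Big\{\max_{x\in\mathcal X}\psi_\mu(x)-\Phi_f(\mu)\Big\},$$

*and $\mu$ is optimal if and only if the right side is zero.*

The second says that stratification never hurts. It is a matrix analogue of Hoeffding's comparison [9] of independent trials with identical trials.

COROLLARY 2. *Let $f\in\mathcal F$, and let $y_1,\ldots,y_n$ be independent with laws $\mu_1,\ldots,\mu_n$ of bounded support. Then*

$$\mathrm E\operatorname{tr}f\Big(\sum_{i=1}^ny_iy_i^*\Big)\ge\Phi_f\Big(\frac1n\sum_{i=1}^n\mu_i\Big).$$

**4. Mean squared error.** In this section $\mathbb F=\mathbb R$. Let $\Sigma=\mathrm E\,xx^*$, and suppose that $n\ge d$ and that $\mu$ gives no mass to any linear hyperplane. By Mourtada [12], Theorem 1, the minimax excess prediction risk in the well-specified linear model with unit noise variance is

$$R_n(\mu)=\mathrm E\operatorname{tr}(\Sigma G^{-1}).$$

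One might expect that, once the distribution of $|x|$ is given, uniform directions make regression easiest. The next theorem shows that they need not.

THEOREM 3. *For every sufficiently large $d$, and every $n$ sufficiently large in terms of $d$, there is a law $\mu$ on $\mathbb R^d$ with bounded support, and with $\Sigma$ a multiple of the identity, such that*

$$R_n(\mu)<R_n(\bar\mu)<\infty.$$

The law in Theorem 3 has vectors of very different lengths, so the theorem does not decide whether $\sigma$ minimizes $R_n$. It does rule out a proof by symmetrization alone. The generalized variance $\det G^{-1}$ of the least squares estimator has no such obstruction.

PROPOSITION 2. *Let $r>0$ and $n\ge d$. Then $\sigma$ minimizes $\mathrm E(\det G)^{-r}\in(0,\infty]$ among laws with $\mathrm E|x|^2\le1$.*

**5. Proofs.**

5.1. *Proof of Proposition 1.* We fix all but two of the vectors and check the sign of the resulting kernel. This way of proving convexity of a multivariate energy is developed in Bilyk et al. [3]. The required property of the kernel is the following.

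LEMMA 1. *Let $A$ be positive definite, and let $\nu$ be the difference of two laws with finite second moments. Then*

$$(5.1)\qquad \iint\log\det(A+xx^*+yy^*)\,\nu(dx)\nu(dy)=-Q_A(\nu).$$

*Moreover, $Q_A(\nu)=0$ only if the two laws are equivalent.*

PROOF. Put $a(x)=1+x^*A^{-1}x$. The identity $\det(I+MM^*)=\det(I+M^*M)$, with $M=A^{-1/2}[x,y]$, reduces the determinant to order two:

$$(5.2)\qquad \det(A+xx^*+yy^*)=(\det A)\,a(x)a(y)\{1-w(x,y)\},$$

where

$$w(x,y)=\frac{|x^*A^{-1}y|^2}{a(x)a(y)}=\operatorname{tr}\{T_A(x)T_A(y)\}.$$

By the Cauchy–Schwarz inequality, $0\le w(x,y)\le1-1/a(x)$. Hence

$$0\le-\log(1-w)=\sum_{k\ge1}\frac{w^k}{k}\le\log a(x),$$

and the series can be integrated term by term against $\nu\otimes\nu$. Take logarithms in (5.2). Since $\nu$ has total mass zero, the terms that do not depend on both $x$ and $y$ integrate to zero. Also, $w(x,y)^k$ is the Frobenius inner product of $T_A(x)^{\otimes k}$ and $T_A(y)^{\otimes k}$. This proves (5.1).

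If $Q_A(\nu)=0$, then the image of $\nu$ under $T_A$ annihilates all polynomials on the real space of Hermitian matrices. This image has bounded support, so it is zero by the Stone–Weierstrass theorem. Finally,

$$xx^*=\frac{A^{1/2}T_A(x)A^{1/2}}{1-\operatorname{tr}T_A(x)},$$

so the image of $\nu$ under $x\mapsto xx^*$ is zero as well. $\square$

The function $F(x_1,\ldots,x_n)=\log\det(I+G/s)$ is symmetric and lies between $0$ and $\sum_i|x_i|^2/s$. Therefore $L_s(\mu_u)=\int F\,d\mu_u^{\otimes n}$ is a polynomial in $u$, with second derivative

$$n(n-1)\int F\,d\big(\nu\otimes\nu\otimes\mu_u^{\otimes(n-2)}\big).$$

Condition on $x_3,\ldots,x_n$ and apply Lemma 1. This gives (2.3) and the strict inequality.

5.2. *Proof of Theorem 1.* Write $g[a,b]=\{g(a)-g(b)\}/(a-b)$, with $g[a,a]=g'(a)$. We use the following classical result; see Bhatia [2], Chapter V.

LEMMA 2 (Loewner's theorem). *For a continuously differentiable $g$ on $(0,\infty)$, the following are equivalent:*

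(i) *$g$ is operator monotone.*

(ii) *The matrix $(g[a_j,a_l])_{j,l\le N}$ is positive semidefinite for all $N$ and all $a_1,\ldots,a_N>0$.*

(iii) *There are $\alpha\in\mathbb R$, $\beta\ge0$ and a measure $m\ge0$ on $[0,\infty)$ with $\int(1+s)^{-2}m(ds)<\infty$ such that*

$$g(t)=\alpha+\beta t+\int\Big(\frac1{1+s}-\frac1{t+s}\Big)m(ds).$$

5.2.1. *From* (1) *to* (2). Apply Lemma 2(iii) to $g=-f'$ and integrate over $(0,1)$. Since $f$ is continuous at $0$, monotone convergence shows that $\log(1+1/s)-1/(1+s)$ is $m$-integrable. Thus $m(\{0\})=0$, the function $\log(1/s)$ is $m$-integrable on $(0,1]$, and

$$(5.3)\qquad f(t)=-\alpha t-\frac\beta2t^2+\int_{(0,\infty)}\Big\{\log\Big(1+\frac ts\Big)-\frac t{1+s}\Big\}m(ds).$$

The integrand is bounded in absolute value by $C(1+t^2)\{1+\log(1/s)\}$ for $s\le1$, and by $C(1+t^2)s^{-2}$ for $s>1$. So for laws with a finite fourth moment, Fubini's theorem gives

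$$(5.4)\qquad \Phi_f(\mu)=-\alpha n\mathrm E|x|^2-\frac\beta2\mathrm E\operatorname{tr}G^2+\int\Big\{L_s(\mu)-\frac{n\mathrm E|x|^2}{1+s}\Big\}m(ds).$$

Here

$$\mathrm E\operatorname{tr}G^2=n\mathrm E|x|^4+n(n-1)\|\mathrm E\,xx^*\|^2$$

is convex in $\mu$, and each $L_s$ is concave by Proposition 1. Hence $\Phi_f$ is concave on the laws with a finite fourth moment. If $f$ is not a polynomial, then $m\ne0$, and concavity is strict on every segment that joins inequivalent laws.

5.2.2. *From* (2) *to* (3). The derivative of $\Phi_f\{\bar\mu+u(\mu-\bar\mu)\}$ at $u=0$ equals

$$(5.5)\qquad n\int\psi_{\bar\mu}\,d(\mu-\bar\mu)=0.$$

Indeed, $\psi_{\bar\mu}(x)$ depends only on $|x|$, which has the same distribution under $\mu$ and $\bar\mu$. Concavity now gives (3).

5.2.3. *From* (3) *to* (1). We first treat two observations.

LEMMA 3. *Let $f$ be a criterion, and suppose that $a_1,\ldots,a_N>0$ and $c_1,\ldots,c_N\in\mathbb R$ satisfy*

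$$\sum_{j,l}c_jc_lf'[a_j,a_l]>0.$$

*Then for all large $d$ there is a law $\rho$ on $\mathbb F^d$ such that $\Phi_f(\rho)>\Phi_f(\bar\rho)$ when $n=2$. Under $\rho$, $|x|^2\in\{a_1,\ldots,a_N\}$, and $x/|x|$ has density at most $2$ with respect to $\sigma$. If $\sum_jc_j=0$, then $\mathrm E_\rho\,xx^*$ is a multiple of $I$.*

PROOF. Put $h(\theta)=|\theta_1|^2-1/d$ and $b_j=c_j/a_j$, and choose $\varepsilon>0$ with $\varepsilon\max_j|b_j|\le1$. Let $\rho$ be the law of $\sqrt{a_J}\,\theta$, where $J$ is uniform on $\{1,\ldots,N\}$ and, given $J$, $\theta$ has density $1+\varepsilon b_Jh$ with respect to $\sigma$. Then

$$\mathrm E_\rho\,xx^*=\frac{\sum_ja_j}{Nd}\,I+\frac{\varepsilon\sum_jc_j}{N}\int h(\theta)\theta\theta^*\,\sigma(d\theta),$$

so only the inequality remains to be proved.

Let $\theta,\theta'$ be unit vectors and $w=|\theta^*\theta'|^2$. The eigenvalues $\lambda_\pm$ of the Gram matrix of $\sqrt a\,\theta$ and $\sqrt b\,\theta'$ are the roots of $(\lambda-a)(\lambda-b)=abw$. Taylor expansion gives

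$$(5.6)\qquad k_{a,b}(w):=f(\lambda_+)+f(\lambda_-)=f(a)+f(b)+ab\,f'[a,b]\,w+r_{a,b}(w),$$

where $r_{a,b}(w)=o(w)$ as $w\to0$. For $a=b$ this uses $\lambda_\pm=a(1\pm\sqrt w)$. Since $r_{a,b}$ is bounded, for every $\delta>0$ there is a $C_\delta$ such that $|r_{a,b}(w)|\le\delta w+C_\delta w^2$ on $[0,1]$.

Now let $\theta,\theta'$ be independent with law $\sigma$. Then $w$ is independent of $\theta$ and has the $\mathrm{Beta}(\kappa/2,\kappa(d-1)/2)$ distribution, where $\kappa=\dim_{\mathbb R}\mathbb F$. Also,

$$\mathrm E(\theta'\theta'^*\mid\theta,w)=w\theta\theta^*+\frac{1-w}{d-1}(I-\theta\theta^*).$$

Hence $\mathrm E\{h(\theta')\mid\theta,w\}=P(w)h(\theta)$, with $P(w)=(dw-1)/(d-1)$. Expand $\Phi_f(\rho)$ in powers of $\varepsilon$. The linear term vanishes because $\int h\,d\sigma=0$, and we obtain

$$(5.7)\qquad \Phi_f(\rho)-\Phi_f(\bar\rho)=\frac{\varepsilon^2}{N^2}\Big(\int h^2d\sigma\Big)\sum_{j,l}b_jb_l\,\mathrm E\{k_{a_j,a_l}(w)P(w)\}.$$

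The moments of the beta distribution give

$$\mathrm EP(w)=0,\qquad \mathrm E\{wP(w)\}=\frac2{d(\kappa d+2)},\qquad \mathrm Ew^j=O(d^{-j}).$$

It follows that $\mathrm E|r_{a,b}(w)P(w)|\le C(\delta d^{-2}+C_\delta d^{-3})$ for every $\delta>0$, so this term is $o(d^{-2})$. By (5.6), the sum in (5.7) equals

$$\frac2{d(\kappa d+2)}\Big\{\sum_{j,l}c_jc_lf'[a_j,a_l]+o(1)\Big\},$$

which is positive for large $d$. $\square$

Suppose that $f\notin\mathcal F$. By Lemma 2(ii), Lemma 3 applies. Let $\Delta_j$ be the value of $\Phi_f(\rho)-\Phi_f(\bar\rho)$ at sample size $j$. Then $\Delta_0=\Delta_1=0$ and $\Delta_2>0$. Let $\mu$ be the mixture that draws from $\rho$ with probability $\eta$ and equals the zero vector otherwise. At sample size $n$,

$$\Phi_f(\mu)-\Phi_f(\bar\mu)=\sum_{j=0}^n\binom nj\eta^j(1-\eta)^{n-j}\Delta_j=\binom n2\eta^2\Delta_2+O(\eta^3).$$

This is positive for small $\eta$, so (3) fails. The proof of Theorem 1 is complete.

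5.3. *Proof of Theorem 2.* Part (1) follows from (5.5) and the strict concavity shown in Section 5.2.1.

For part (2), first consider $L_s$. Put $\nu=\mu-\bar\mu$ and $\mu_u=\bar\mu+u\nu$. Taylor's formula, with (2.3) and (5.5), gives

$$(5.8)\qquad L_s(\bar\mu)-L_s(\mu)=n(n-1)\int_0^1(1-u)\,\mathrm E_{\mu_u}Q_A(\nu)\,du.$$

Only second moments are needed here. The right side is positive unless $\mu$ is equivalent to $\bar\mu$.

Under $\bar\mu$ we can write $x_i=\sqrt{v_i}\,\theta_i$, where all the variables are independent, $\theta_i\sim\sigma$ and $\mathrm Ev_i\le1$. Replace the $v_i$ by $1$, one at a time. Let $B$ be $sI$ plus the contribution of the other $n-1$ vectors. Then

$$(5.9)\qquad \log\det(B+v\theta_i\theta_i^*)=\log\det B+\log(1+v\,\theta_i^*B^{-1}\theta_i)$$

is strictly increasing and strictly concave in $v$. So no replacement decreases the expectation, and the first increases it unless $v_1=1$ almost surely. Thus $L_s(\mu)\le L_s(\sigma)$, with equality only if $\mu$ is equivalent to $\sigma$.

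Now let $f\in\mathcal F$ be nondecreasing. Let $t\to\infty$ in Lemma 2(iii), with $g=-f'\le0$. Monotone convergence shows that $\beta=0$ and that $a_0=-\alpha-\int(1+s)^{-1}m(ds)$ is nonnegative. Hence (5.3) becomes

$$f(t)=a_0t+\int\log(1+t/s)\,m(ds).$$

By Tonelli's theorem, $\Phi_f(\mu)=a_0n\mathrm E|x|^2+\int L_s(\mu)\,m(ds)$. Since $m\neq0$ and $\Phi_f(\sigma)$ is finite, part (2) follows.

For part (3), put $D(\mu)=\mathrm E\log\det G\in[-\infty,\infty)$. By monotone convergence, $d\log s+L_s(\mu)$ decreases to $D(\mu)$ as $s\downarrow0$. Therefore

$$D(\mu)\le D(\bar\mu)\le D(\sigma).$$

The value $D(\sigma)$ is finite. Indeed, $\det G$ is at least the squared determinant of the first $d$ vectors, which under $\sigma$ is a product of beta variables.

Suppose that $n\ge d+2$ and $D(\mu)=D(\sigma)$. Then $D(\mu)$ and $D(\bar\mu)$ are finite, so neither law gives mass to a linear hyperplane. Consequently $A_0=\sum_{i=3}^nx_ix_i^*$ is almost surely invertible under each $\mu_u$. The left side of (5.8) tends to zero as $s\downarrow0$. Each integral in (2.2), with $A=sI+A_0$, converges by bounded convergence. Fatou's lemma then gives

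$$\int_0^1(1-u)\,\mathrm E_{\mu_u}Q_{A_0}(\nu)\,du=0,$$

and $\mu$ is equivalent to $\bar\mu$ by Lemma 1. Finally, (5.9) also holds with $s=0$, because $B$ is almost surely invertible. Thus $D(\bar\mu)=D(\sigma)$ forces $|x|=1$ almost surely.

5.4. *Proofs of Corollaries 1 and 2.* The laws on $\mathcal X$ form a weakly compact set on which $\Phi_f$ is continuous, so a maximizer exists. Uniqueness follows from strict concavity. The derivative of $\Phi_f$ at $\mu$ toward another law $\mu'$ is

$$n\Big\{\int\psi_\mu\,d\mu'-\Phi_f(\mu)\Big\}.$$

Taking $\mu'=\mu^*$ and using concavity gives the inequality in Corollary 1. Taking $\mu'$ to be a point mass shows that $\psi_\mu\le\Phi_f(\mu)$ on $\mathcal X$ when $\mu$ is optimal. Since $\int\psi_\mu\,d\mu=\Phi_f(\mu)$, this proves Corollary 1.

For Corollary 2, let $A_0$ be positive semidefinite, and let $\nu$ be the difference of two laws with bounded support. By (5.1) and (5.3),

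$$(5.10)\qquad \iint\operatorname{tr}f(A_0+xx^*+yy^*)\,\nu(dx)\nu(dy)=-\beta\Big\|\int xx^*d\nu\Big\|^2-\int Q_{sI+A_0}(\nu)\,m(ds)\le0.$$

For a doubly stochastic $n\times n$ matrix $W$, let $M(W)$ be the expected criterion when the $i$th vector has law $\sum_jW_{ij}\mu_j$. Replace two rows of $W$ by their average. This changes $M$ by one quarter of an expectation of (5.10), where $\nu$ is the difference of the two corresponding laws. So $M$ does not increase.

Among the minimizers of the continuous function $M$, choose one of least Frobenius norm. Averaging two distinct rows would lower that norm, so all its entries equal $1/n$. Comparing this minimizer with $W=I$ proves Corollary 2.

5.5. *Proof of Theorem 3.* Take $f(t)=t/(1+t)$, so that $\operatorname{tr}(I+G)^{-1}=d-\operatorname{tr}f(G)$. With $u_j=1/(1+a_j)$ we have $f'[a_j,a_l]=-u_ju_l(u_j+u_l)$. Choose $(a_j)=(1,2,5)$ and $(c_j)=(4,-9,5)$. Then $\sum_jc_j=0$ and

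$$\sum_{j,l}c_jc_lf'[a_j,a_l]=-2\Big(\sum_jc_ju_j\Big)\Big(\sum_jc_ju_j^2\Big)=-2\Big(-\frac16\Big)\frac5{36}>0.$$

Fix a large $d$, let $\rho$ be the law given by Lemma 3, and define $\Delta_j$ as in Section 5.2.3. Here $\Delta_0=\Delta_1=0$, $\Delta_2>0$ and $|\Delta_j|\le d$. So we can fix $\eta>0$ small enough that $\mathrm E\Delta_K>0$ when $K$ is Poisson with mean $\eta$.

The identity matrix in $I+G$ will be supplied by many short vectors. Let $\sigma_n$ be uniform on the sphere of radius $\sqrt{d/n}$, and put

$$\mu^{(n)}=(1-\eta/n)\,\sigma_n+(\eta/n)\,\rho.$$

Its symmetrization is the same mixture with $\bar\rho$ in place of $\rho$. The two laws have the same second moment matrix, which is a multiple of $I$. By the law of large numbers and the Poisson limit theorem, under $\mu^{(n)}$ the matrix $G$ converges in distribution to

$$I+\sum_{i=1}^Ky_iy_i^*,$$

where the $y_i$ have law $\rho$ and all the variables are independent. The same holds for the symmetrized laws, with $\bar\rho$.

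It remains to check that $\operatorname{tr}G^{-1}$ is uniformly integrable. Let $n\ge d+4$. Under either law $|x_i|^2\ge d/n$, and the directions $\theta_i$ are independent with density at most $2$ with respect to $\sigma$. Form $q=\lfloor n/(d+4)\rfloor$ disjoint blocks of $d+4$ indices, and let $B_l$ be the sum of $\theta_i\theta_i^*$ over the $l$th block. Monotonicity and convexity of $B\mapsto\operatorname{tr}B^{-1}$ give

$$(5.11)\qquad \operatorname{tr}G^{-1}\le\frac n{dq}\cdot\frac1q\sum_{l=1}^q\operatorname{tr}B_l^{-1}.$$

For uniform directions, multiplying the terms of $B_l$ by independent $\chi_d^2$ variables produces a standard Wishart matrix $V$ with $d+4$ degrees of freedom. By Jensen's inequality, $\operatorname{tr}B_l^{-1}$ is at most $d$ times the conditional expectation of $\operatorname{tr}V^{-1}$ given the directions. An inverse Wishart matrix with more than $d+3$ degrees of freedom has finite second moments. Hence $\mathrm E(\operatorname{tr}B_l^{-1})^2<\infty$ for uniform directions, and the density bound increases this by a factor of at most $2^{d+4}$.

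Since $n/q\le2(d+4)$, (5.11) shows that $\operatorname{tr}G^{-1}$ is bounded in $L^2$, uniformly in $n$. Therefore

$$\mathrm E_{\mu^{(n)}}\operatorname{tr}G^{-1}-\mathrm E_{\bar\mu^{(n)}}\operatorname{tr}G^{-1}\longrightarrow-\mathrm E\Delta_K<0,$$

which proves the theorem.

5.6. *Proof of Proposition 2.* By (5.2) and the binomial series, for $A\succ0$ and a finite signed measure $\nu$,

$$\iint\det(A+xx^*+yy^*)^{-r}\,\nu(dx)\nu(dy)=(\det A)^{-r}\sum_{k\ge0}\binom{r+k-1}{k}\Big\|\int a(x)^{-r}T_A(x)^{\otimes k}\,\nu(dx)\Big\|^2.$$

Termwise integration is allowed because the terms of the series are nonnegative and their sum is at most $(\det A)^{-r}$. As in Section 5.1, $\mathrm E\det(sI+G)^{-r}$ is therefore convex in $\mu$ for $s>0$. By the argument for (5.5), it does not increase under symmetrization. It is also the expectation of a decreasing convex function of each squared length, so the replacements used in (5.9) do not increase it. Thus $\sigma$ is a minimizer for every $s>0$. Letting $s\downarrow0$ and using monotone convergence completes the proof.
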